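\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\res}{\!\restriction\!}
\newcommand{\Row}{\mathrm{Row}}
\newcommand{\Card}{\mathrm{Card}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bul}{\medskip\noindent$\bullet$\ }
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\fin}{\hfill$\square$\bigskip}
\newcommand{\head}[1]{\bigskip\noindent\underline{\bf #1}\medskip}

\title{The Descriptive Complexity of Achievement Sets in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The achievement set of a series is the set of the sums of its convergent subseries. For absolutely convergent real series, the Guthrie--Nymann theorem lists all the possible topological types. We prove that no such list exists in the plane, and we compute the exact complexity of the classification problem: homeomorphism of planar achievement sets is a complete orbit equivalence relation. It is therefore Borel bireducible with homeomorphism of arbitrary compact metric spaces. This already holds for a family of series that differ only in their first term. We also determine the sections of planar achievement sets. They are the compact sets for absolutely convergent series, and the analytic sets for conditionally convergent series. In particular, an achievement set need not be Borel.
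\end{abstract}

\noindent{\bf Keywords.} Achievement set, set of subsums, Borel reducibility, complete orbit equivalence relation, analytic set.\medskip

\noindent{\bf 2020 Mathematics Subject Classification.} Primary: 03E15, 40A05. Secondary: 54H05, 54F50, 28B05.

\section{Introduction.}

Let $d\geq 1$ be an integer, and let $\sum_n v_n$ be a convergent series in $\R^d$.

\begin{defi}
The {\em achievement set} of this series is
$$E(v_0,v_1,\ldots):=\Big\{\ \sum_{n}\varepsilon_nv_n\ \Big|\ \varepsilon\in 2^\omega\mbox{ and }\sum_{n}\varepsilon_nv_n\mbox{ converges}\ \Big\}.$$
\end{defi}

Unless we say otherwise, the series converges absolutely. Its achievement set is then compact, and it is the range of a purely atomic vector measure.\medskip

The search for the topological types of these sets began with Kakeya \cite{Ka} in 1914. On the line it was completed by Guthrie and Nymann \cite{GN,NS}: an achievement set is finite, a finite union of intervals, a Cantor set, or a Cantorval. Any two Cantorvals are homeomorphic \cite{MO}, so there are countably many types, and all of them are known.\medskip

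In the plane, products of subsets of the line give nine elementary types (see \cite{BG,KN}). Kula and Nowakowski \cite{KN} found infinitely many non-homeomorphic achievement sets among the finite unions of sets of one elementary type, and also an achievement set which is not such a union. They raised the problem of finding a planar analogue of the Guthrie--Nymann theorem. This is Problem 25 in the survey of G\l\k{a}b and Prus-Wi\'sniowski \cite{GP}, who regard it as a fundamental open problem of the higher-dimensional theory.\bigskip

\centerline{Can the achievement sets in the plane be classified up to homeomorphism?}\bigskip

Descriptive set theory gives a precise meaning to this question. Let $\sim$ and $\approx$ be equivalence relations on Polish spaces. Then $\sim$ is {\em Borel reducible} to $\approx$ if there is a Borel map $f$ such that $x\sim y\Leftrightarrow f(x)\approx f(y)$. We call $\sim$ a {\em complete orbit equivalence relation} if it is Borel reducible to the orbit relation of some Borel action of a Polish group, and every such orbit relation is Borel reducible to it. Our main result gives the exact complexity of the classification.

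\begin{thm}
There is an absolutely convergent series $\sum_{n\geq 1}v_n$ in $\R^2$ with the following property. For $s\in\R$, put $E_s:=E\big((1,s),v_1,v_2,\ldots\big)$. Then ``$E_s$ is homeomorphic to $E_{s'}$'' is a complete orbit equivalence relation on $\R$.
\end{thm}

\begin{cor}
Consider the relation ``to have homeomorphic achievement sets'' on the space of absolutely convergent series in $\R^2$.\smallskip

\noindent (a) It is Borel bireducible with homeomorphism of compact metric spaces.\smallskip

\noindent (b) It has $2^{\aleph_0}$ classes, it is not Borel, and it is not Borel reducible to isomorphism of countable structures.
\end{cor}

So the Guthrie--Nymann theorem has no planar analogue. Any Borel assignment of complete invariants to planar achievement sets would provide one for all compact metric spaces. We know of no earlier lower bound on the complexity of this relation.\medskip

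For arbitrary planar compacta, Chang and Gao \cite{CG} proved that classification by countable structures is impossible. Results of this kind do not pass directly to achievement sets. Indeed, near each of its points an achievement set contains a translate of the achievement set of a tail of the series. Thus whatever we code at one place is copied everywhere, in fragments, and these copies have to be controlled.\medskip

We also study the sections $E^y:=\{x\in\R\mid (x,y)\in E\}$. A set of $P$-sums is a set $\{\sum_n\varepsilon_na_n\mid\varepsilon\in P^\omega\}$, where $P\subseteq\R$ is finite and $\sum_n a_n$ is absolutely convergent with nonzero terms. It is proved in \cite{KN} that these sets occur as sections, and it is asked whether there are other sections (Question 6.1 in \cite{KN}, Problem 26 in \cite{GP}). For conditionally convergent series, Bartoszewicz, G\l\k{a}b and Marchwicki \cite{BGM} observed that the achievement set is always analytic. They gave Borel examples in the plane which are neither $F_\sigma$ nor $G_\delta$.

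\begin{thm}
(a) There is an absolutely convergent series in $\R^2$ such that every compact subset of $[0,1]$ is a section of its achievement set.\smallskip

\noindent (b) Let $A\subseteq\R$ be analytic. Then there is a conditionally convergent series in $\R^2$ whose achievement set $E$ satisfies $E^1=A$. In particular, $E$ need not be Borel.
\end{thm}

A set of $P$-sums is a singleton or a perfect set. So (a) provides sections, such as the countably infinite compact sets, which are not even finite unions of sets of $P$-sums.\medskip

We will use the following known results.

\begin{thm}
(a) (Gao--Kechris \cite{GK}) Isometry of complete separable metric spaces is a complete orbit equivalence relation.\smallskip

\noindent (b) (Zielinski \cite{Z}) Homeomorphism of compact subsets of $[0,1]^\omega$ is a complete orbit equivalence relation.
\end{thm}

Several of our tools have precedents. Rapidly decreasing ordinates are used in \cite{KN} to constrain the choice of terms inside a block. Our constraints link each block to the next one, so that freely chosen terms simulate a transition system. Finkel and Lecomte \cite{FL} use a simulation of this kind for $\omega$-powers, isolating the correct runs on compact slices and absorbing the other combinations in a set of known type. The coding of an analytic set by the accepted runs of a finitely branching system goes back to Arnold \cite{A}. Our back-and-forth argument is related to the uniqueness proofs for the Lelek fan \cite{BO,Ch} and for the Fra\"\i ss\'e fence \cite{BC}. Our extension lemma follows the pattern of Knaster and Reichbach \cite{KR}.\medskip

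Here is the plan.

\bul Section 2 contains the basic coding and the proof of Theorem 1.4.

\bul Section 3 defines the series of Theorem 1.2 and describes the effect of the extra term.

\bul Section 4 provides the homeomorphisms that we need.

\bul Section 5 contains the proofs of Theorem 1.2 and Corollary 1.3.

\section{Proof of Theorem 1.4.}

\head{Digits and trees.}

We follow \cite{Ke} for descriptive set theory. If $u\in 2^{<\omega}$, then $N_u$ is the set of extensions of $u$ in $2^\omega$. Spaces of compact sets carry the Vietoris topology.

\bul Let $I$ be a countable set. A {\em digit} on $I$ is a map $S\mapsto\sum_{i\in S}a_i$, defined for $S\subseteq I$, where the $a_i$'s are integers and all but finitely many of them are zero. One real number can record countably many digits.

\begin{lem}
Let $(D_k)_{k\in\omega}$ be digits on $I$, and put $D(S):=(D_k(S))_{k\in\omega}$. There are positive reals $\theta_k$ and a compact set $B\subseteq\mathbb{Z}^\omega$, containing $\{0,1,2\}^\omega$ and all the sequences $D(S)+D(S')$, such that\smallskip

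\noindent (a) $\Theta(\delta):=\sum_k\theta_k\delta_k$ defines a continuous injection $\Theta:B\to\R$,\smallskip

\noindent (b) some absolutely summable family $(y_i)_{i\in I}$ satisfies $\sum_{i\in S}y_i=\Theta(D(S))$ for each $S\subseteq I$.
\end{lem}

\pf Write $D_k(S)=\sum_{i\in S}a_{k,i}$. We put
$$n_k:=2+2\sum_i|a_{k,i}|,\qquad B:=\prod_k\{-n_k,\ldots,n_k\},\qquad\theta_k:=\prod_{l\leq k}(2n_l+2)^{-1}.$$
For $l\geq 1$ we have $2n_l\theta_l<\theta_{l-1}-\theta_l$. Thus $\sum_{l>k}2n_l\theta_l<\theta_k$, which gives (a). For (b) we take $y_i:=\sum_k\theta_ka_{k,i}$. The double series converges absolutely since $\sum_kn_k\theta_k<\infty$.\fin

\noindent$\bullet$ Our trees are rooted and finitely branching, and branches are infinite. The root is $\emptyset$, the parent of $\nu$ is $\nu^-$, and $[T]$ is the space of branches of $T$. For $m:T\setminus\{\emptyset\}\to\omega$ we put $m(\emptyset):=0$ and
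$$\partial m(\nu):=\Big(\sum_{\mu^-=\nu}m(\mu)\Big)-m(\nu)\qquad(\nu\in T).$$
An induction on the level shows that
\begin{equation}\label{flow}
\partial m=\one_{\{\emptyset\}}\ \Leftrightarrow\ m\mbox{ is the characteristic function of a branch, the root being omitted.}
\end{equation}

\head{Proof of Theorem 1.4.(b).}

\noindent$\bullet$ We first define reals $x_u$, for $u\in 2^{<\omega}$, with $x_\emptyset:=0$. If $A=\emptyset$, then $x_u:=(-1)^{|u|}$ for $u\neq\emptyset$. Otherwise we fix a continuous surjection $f:\omega^\omega\to A$. For $u=0^{s_0}1\ldots 0^{s_{k-1}}10^l\neq\emptyset$ we put
$$x_u:=f(s_0,\ldots,s_{k-1},0,0,\ldots)+(-1)^{|u|}2^{-k}.$$
In both cases $(x_{\alpha\restriction n})_n$ diverges if $\alpha\in 2^\omega$ is eventually zero, and $A$ is the set of limits of those sequences $(x_{\alpha\restriction n})_n$ which converge.

\bul We subdivide the edge from $u^-$ to $u$ into finitely many edges, and we share the increment $x_u-x_{u^-}$ equally between them. We use enough edges to make each share at most $2^{-|u|}$ in absolute value. This gives a tree $T$. We enumerate its nodes other than the root as $(\nu_k)_{k\in\omega}$, level after level. Let $c_k$ be the share of the edge leading to $\nu_k$. Then $c_k\to 0$.

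\bul For $S\subseteq\omega$ we put $m_S(\nu_k):=\one_S(2k)$. We apply Lemma 2.1 to the digits $\one_S(2k+1)$, $k\in\omega$, and $\partial m_S(\nu)$, $\nu\in T$. Let $\tau$ be equal to $1$ at the digit $\partial m_S(\emptyset)$, and to $0$ elsewhere. We set
$$v_{2k}:=\big(c_k,\ y_{2k}/\Theta(\tau)\big),\qquad v_{2k+1}:=\big(-c_k,\ y_{2k+1}/\Theta(\tau)\big).$$
This series converges. The ordinates of the terms indexed by $S$ have sum $1$ exactly when $D(S)=\tau$. By (\ref{flow}), this means that $S=\{2k\mid\nu_k\mbox{ is on }\beta\}$ for some branch $\beta$ of $T$. If $\beta$ corresponds to $\alpha\in 2^\omega$, then the partial sums of the abscissas move monotonically from each $x_{\alpha\restriction n}$ to $x_{\alpha\restriction(n+1)}$. Thus $E^1=A$. The subseries given by $0^\infty$ diverges, so the convergence is not absolute.\fin

\head{A universal system of digits.}

\noindent$\bullet$ We define finite sets $L_n$ and $\Phi_n$, which we regard as pairwise disjoint. We put $L_0:=\emptyset$. For $n\geq 1$, $\Phi_n$ is the set of nonempty families of subsets of $L_{n-1}$, and
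$$L_n:=\{p_n\}\cup\{(\sigma,a)\mid\sigma\in\Phi_n\mbox{ and }a\in\sigma\},$$
where $p_n$ is a new symbol. We put $L:=\bigcup_nL_n$ and $L_{\leq n}:=\bigcup_{k\leq n}L_k$. For $S\subseteq L$ we set $x(S):=\sum_{p_n\in S}2^{-n}$, and
$$\begin{array}{ll}
D_\sigma(S):=\Card\{a\mid(\sigma,a)\in S\} & \mbox{if }\sigma\in\Phi_n,\\[1mm]
D_l(S):=\one_S(l)-\Card\{(\sigma,a)\in S\cap L_n\mid l\in a\} & \mbox{if }l\in L_{n-1}.
\end{array}$$
These are the digits {\em of order $n$}. They depend only on $S\cap L_{\leq n}$. We denote by $\Omega$ the compact set of all the sequences of digits $D(S)$, $S\subseteq L$. For $\delta\in\Omega$ we put
$$F(\delta):=\{x(S)\mid D(S)=\delta\}.$$

\noindent$\bullet$ A {\em cylinder of order $n$} is a nonempty set $C\subseteq\Omega$ obtained by prescribing the digits of order at most $n$. Its {\em row} is $\Row(C):=\{f\subseteq L_{\leq n}\mid D(f)\in C\}$. We set
$$\Delta_n(f):=[x(f),x(f)+2^{-n}],\qquad U(C):=\bigcup_{f\in\Row(C)}\Delta_n(f).$$
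For instance $\Omega$ has order $0$, its row is $\{\emptyset\}$, and $U(\Omega)=[0,1]$. Let $C_n$ be the cylinder of order $n$ containing $\delta$. The sets $U(C_n)$ decrease, and K\"onig's lemma gives
\begin{equation}\label{inter}
F(\delta)=\bigcap_nU(C_n).
\end{equation}
The map $f\mapsto f\cap L_n$ is one-to-one on each row of order $n$. Indeed, $f\cap L_k$ and the digits of order $k$ determine $f\cap L_{k-1}$.

\bul Any part of a row can be selected at the next order. Let $C$ have order $n$, and let $\emptyset\neq G\subseteq\Row(C)$. We put $\sigma:=\{f\cap L_n\mid f\in G\}\in\Phi_{n+1}$. To the prescriptions of $C$ we add that $D_\sigma$ is $1$ and that the other digits of order $n+1$ are $0$. We call the resulting set $C[G]$.

Let $g\subseteq L_{\leq n+1}$ and $f:=g\cap L_{\leq n}$. Then $g$ satisfies these prescriptions exactly when $f\in\Row(C)$, $g$ contains a single pair from $L_{n+1}$, and this pair is $(\sigma,f\cap L_n)$. This forces $f\cap L_n\in\sigma$, hence $f\in G$ by the injectivity above. So $C[G]$ is a cylinder of order $n+1$, and
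\begin{equation}\label{sel}
\begin{array}{c}
\Row(C[G])=\big\{f\cup\{(\sigma,f\cap L_n)\}\cup e\ \big|\ f\in G\mbox{ and }e\subseteq\{p_{n+1}\}\big\},\\[2mm]
U(C[G])=\bigcup_{f\in G}\Delta_n(f).
\end{array}
\end{equation}

A subset of $\R$ is {\em dyadic} if it is a nonempty finite union of nondegenerate compact intervals whose endpoints are dyadic rationals.

\begin{lem}
Let $C$ be a cylinder, and let $Q\subseteq U(C)$ be nonempty and compact.\smallskip

\noindent (a) There is $\delta\in C$ with $F(\delta)=Q$.\smallskip

\noindent (b) If $Q$ is dyadic, then there is a cylinder $C'\subseteq C$ with $U(C')=Q$.
\end{lem}

\pf (a) Starting from $C$, we select at each order $n$ the members $f$ of the current row such that $\Delta_n(f)$ meets $Q$. By (\ref{sel}), the next set $U$ contains $Q$ and lies within $2^{-n}$ of $Q$. The cylinders obtained have a common point $\delta$, and $F(\delta)=Q$ by (\ref{inter}).\medskip

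\noindent (b) We now select the $f$'s such that the interior of $\Delta_n(f)$ meets $Q$. The next set $U$ is closed and contains the irrational points of $Q$, so it contains $Q$. It equals $Q$ as soon as the endpoints of the components of $Q$ are multiples of $2^{-n}$.\fin

\noindent{\bf Proof of Theorem 1.4.(a).} We index the series by $L$. The abscissa of a term is $2^{-n}$ for $p_n$, and $0$ for the pairs. The ordinates are given by Lemma 2.1. The section at $\Theta(\delta)$ is $F(\delta)$, so it remains to apply Lemma 2.2.(a) to $C:=\Omega$.\fin

\section{The series of Theorem 1.2.}

\head{Definition of the series.}

\noindent$\bullet$ Let $\mathcal T$ be the tree of finite sequences $\nu=((i_1,r_1),\ldots,(i_n,r_n))$ such that $i_k\in 2$, $1\geq r_1\geq\ldots\geq r_n>0$, and $r_k$ is a multiple of $2^{1-k}$. To such a node we attach a cylinder $C_\nu$ of order $n$. We put $C_\emptyset:=\Omega$, and
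$$C_\nu:=C_{\nu^-}[G],\quad\mbox{where }G:=\{f\in\Row(C_{\nu^-})\mid\Delta_{n-1}(f)\subseteq[0,r_n]\}.$$
Let $\sigma_\nu\in\Phi_n$ be the family used in this selection. We also put
$$f_\emptyset:=\emptyset,\qquad f_\nu:=f_{\nu^-}\cup\{(\sigma_\nu,f_{\nu^-}\cap L_{n-1})\}.$$
By induction and (\ref{sel}), we have $U(C_\nu)=[0,r_n]$, $x(f_\nu)=0$ and $f_\nu\in\Row(C_\nu)$. For a branch $\beta=((i_n,r_n))_{n\geq 1}$ we put $f_\beta:=\bigcup_nf_{\beta\restriction n}$. By (\ref{inter}),
\begin{equation}\label{length}
F(D(f_\beta))=[0,\inf_nr_n].
\end{equation}

\noindent$\bullet$ For each $\nu\in\mathcal T\setminus\{\emptyset\}$ we take two new indices $\dot\nu$ and $\ddot\nu$. Let $J$ be the set of the new indices, and $I:=L\cup J$. For $S\subseteq I$ we put $x(S):=x(S\cap L)$ and $m_S(\nu):=\one_S(\ddot\nu)$. We consider the following digits on $I$:
$$\begin{array}{lll}
\mbox{(i)} & D_l(S\cap L) & (l\in L),\\[1mm]
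\mbox{(ii)} & D_\sigma(S\cap L)-2\sum_{\sigma_\nu=\sigma}m_S(\nu) & (\sigma\in\bigcup_n\Phi_n),\\[1mm]
\mbox{(iii)} & \one_S(\dot\nu)+2\cdot\one_S(\ddot\nu) & (\nu\in\mathcal T\setminus\{\emptyset\}),\\[1mm]
\mbox{(iv)} & \partial m_S(\nu) & (\nu\in\mathcal T).
\end{array}$$
Lemma 2.1 gives $\Theta$ and $(y_i)_{i\in I}$, and we put $y(S):=\sum_{i\in S}y_i$. The sequence $(v_n)_{n\geq 1}$ of Theorem 1.2 is any enumeration of the family $(x(\{i\}),y_i)_{i\in I}$. Its achievement set is
$$X:=\{(x(S),y(S))\mid S\subseteq I\}\subseteq[0,1]\times\R.$$
Let $Y$ be the projection of $X$ on the vertical axis.

\bul The digits (iii) determine $S\cap J$. Once this set is known, the digits (i) and (ii) carry the same information as $D(S\cap L)$. So $(D(S\cap L),S\cap J)\mapsto y(S)$ is a well defined homeomorphism from $\Omega\times 2^J$ onto $Y$, and we identify these two spaces. In particular, $Y$ is a Cantor set. The section of $X$ at $y=(\delta,S_0)$ is $F(\delta)$, which we also denote $F(y)$.

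\bul Taking complements in $I$ shows that $X=(1,y(I))-X$. Thus $E_s=X\cup(X+(1,s))$ is a translate of
\begin{equation}\label{mirror}
X_t:=X\cup\big((0,t)-X\big),\qquad\mbox{where }t:=y(I)-s.
\end{equation}
The two halves of $X_t$ can meet only on the vertical axis.

\head{The effect of the extra term.}

\noindent{\bf Notation.} Let $T$ be a subtree of $\mathcal T$ having a branch. We define a sequence $\tau$ of values of the digits. It is $2$ at the digits (iii) with $\nu\in T$, it is $1$ at the digit (iv) with $\nu=\emptyset$, and it is $0$ elsewhere. We put $t(T):=\Theta(\tau)$, which depends continuously on $T$. For $\beta\in[T]$ and $e\in 2^\omega$ we set
$$S(\beta,e):=f_\beta\cup\{\ddot\nu\mid\exists n\ \ \nu=\beta\res(n+1)\mbox{ and }e(n)=1\}\cup\{\dot\nu\mid\nu\in T\mbox{ is not on }\beta\}.$$
The set $S(\beta,e)\cap J$ determines $(\beta,e)$. So $(\beta,e)\mapsto y(S(\beta,e))$ is a homeomorphism from $[T]\times 2^\omega$ onto a closed set $Z(T)\subseteq Y$. We identify these spaces too.

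\begin{lem}
Let $t:=t(T)$. The two halves of $X_t$ meet exactly in $\{0\}\times Z(T)$. If $z=(\beta,e)\in Z(T)$, then $t-z=(\beta,1-e)$, and $F(z)=[0,r(z)]$, where $r(z)$ is the infimum of the $r_n$'s along $\beta$.
\end{lem}

\pf Let $S,S'\subseteq I$ with $x(S)=x(S')=0$, so that they contain no $p_n$. We show that $y(S)+y(S')=t$ exactly when $S=S(\beta,e)$ and $S'=S(\beta,1-e)$ for some $(\beta,e)$. With (\ref{length}), this gives the lemma. By Lemma 2.1, the equality $y(S)+y(S')=t$ means that the digits of $S$ and $S'$ add up to $\tau$. Assume that they do.

\bul By (iv) and (\ref{flow}), $m_S+m_{S'}$ is the characteristic function of a branch $\beta$ of $\mathcal T$. By (iii), $\beta\in[T]$. By (iii) again, $\dot\nu$ belongs to both $S$ and $S'$ if $\nu\in T$ is not on $\beta$, and to neither of them otherwise. So $S\cap J$ and $S'\cap J$ have the required form.

\bul We prove by induction that $S\cap L_{\leq n}=S'\cap L_{\leq n}=f_{\beta\restriction n}$. Let $n\geq 1$, $\sigma:=\sigma_{\beta\restriction n}$ and $a_0:=f_{\beta\restriction(n-1)}\cap L_{n-1}$. By (ii), $S$ and $S'$ contain together exactly two pairs from $L_n$, counted with multiplicity, and these are of the form $(\sigma,a)$ and $(\sigma,a')$. By (i) and the induction assumption, $\one_a+\one_{a'}=2\cdot\one_{a_0}$. Thus $a=a'=a_0$. The pair $(\sigma,a_0)$ is counted twice, so it lies in both sets. This is the induction step.

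\bul Conversely, the digits of $S(\beta,e)$ and $S(\beta,1-e)$ add up to $\tau$. For (i) and (ii), this holds because $D(f_\beta)$ is $1$ at the $\sigma_{\beta\restriction n}$'s and $0$ elsewhere. For (iii) and (iv) it is immediate.\fin

We call $y\in Y$ a {\em peak} if $F(y)$ is dyadic and $F(y')\subseteq F(y)$ for all $y'\in Y$ close to $y$. We fix an enumeration of $J$. A {\em box of order $n$} is a set $C\times N\subseteq Y$, where $C$ is a cylinder of order $n$ and $N\subseteq 2^J$ is obtained by prescribing the first $n$ coordinates. These boxes form a finite clopen partition of $Y$, whose mesh tends to $0$ as $n\to\infty$.

\begin{lem}
Let $P=C\times N$ be a box. Then $F(y)\subseteq U(C)$ for each $y\in P$. For each dyadic $Q\subseteq U(C)$, there are infinitely many peaks $y\in P\setminus Z(T)$ with $F(y)=Q$.
\end{lem}

\pf The inclusion comes from (\ref{inter}). Lemma 2.2 gives a cylinder $C'\subseteq C$ and $\delta\in C'$ with $F(\delta)=U(C')=Q$. So $(\delta,S_0)$ is a peak for each $S_0\in N$. It is not in $Z(T)$ if $S_0$ contains $\ddot\mu$ and $\ddot\nu$ for two distinct nodes of the same level. Infinitely many $S_0\in N$ have this property.\fin

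\section{Construction of homeomorphisms.}

\head{A back-and-forth lemma.}

Let $W$ be a metric space homeomorphic to $2^\omega$, let $W_0\subseteq W$, and let $s$ be a map from $W_0$ into a preordered set $(\mathcal S,\leq)$. A {\em cell} with {\em apex} $y$ is a clopen set $P$, given with a point $y\in P\cap W_0$ such that $s(y')\leq s(y)$ for all $y'\in P\cap W_0$. We write $s(P):=s(y)$. A clopen subset of $P$ containing $y$ is again a cell with apex $y$.

\begin{defi}
We say that $(W,W_0,s)$ is a {\em graded space} if the following hold.\smallskip

\noindent (1) Each point of $W_0$ is the apex of a cell. Each nonempty clopen set has finite partitions into cells of arbitrarily small diameter.\smallskip

\noindent (2) If $y\in W_0$ and $c\leq s(y)$, then each neighborhood of $y$ contains some $y'\in W_0\setminus\{y\}$ with $s(y')=c$.
\end{defi}

\begin{lem}
Let $(W,W_0,s)$ and $(W',W'_0,s')$ be graded spaces, let $\mathcal R_n\subseteq\mathcal S\times\mathcal S'$ for $n\in\omega$, and let $\ell:\bigcup_n\mathcal R_n\to\R$. Assume the following, for each $n$ and each $(a,a')\in\mathcal R_n$. For each $c\leq a$ there is $c'\leq a'$, and for each $c'\leq a'$ there is $c\leq a$, such that
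$$(c,c')\in\mathcal R_{n+1}\quad\mbox{and}\quad|\ell(c,c')-\ell(a,a')|\leq 2^{2-n}.$$
Let $P$, $P'$ be cells with $(s(P),s'(P'))\in\mathcal R_0$. Then there are a homeomorphism $h:P\to P'$ and a continuous map $\lambda:P\to\R$ with the following property. For each $z\in P$ there are cells $P_n\ni z$ and $P'_n\ni h(z)$, with diameters tending to $0$, such that $(s(P_n),s'(P'_n))\in\mathcal R_n$ and $\ell(s(P_n),s'(P'_n))\to\lambda(z)$.
\end{lem}

\pf We build finer and finer finite partitions of $P$ and $P'$ into cells. At stage $n$ the cells of the two partitions are matched bijectively, and matched cells give a pair in $\mathcal R_n$. At stage $0$ we match $P$ with $P'$.

\bul Let $Q$ and $Q'$ be matched at stage $n$, with apexes $y$ and $y'$. We partition them into cells $Q_0,\ldots,Q_k$ and $Q'_0,\ldots,Q'_{k'}$ of diameter less than $2^{-n}$. We may assume that $y$ is the apex of $Q_0$, and that $y'$ is the apex of $Q'_0$.

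For each $i\leq k$, the assumption applied to $s(Q_i)\leq s(Q)$ gives $c'_i\leq s'(Q')$. Using (1) and (2) in smaller and smaller neighborhoods of $y'$, we find pairwise disjoint cells $R'_i\subseteq Q'_0\setminus\{y'\}$ with $s'(R'_i)=c'_i$. In the same way we find pairwise disjoint cells $R_j\subseteq Q_0\setminus\{y\}$ answering the $Q'_j$'s, $j\leq k'$.

We remove the $R_j$'s from $Q_0$ and the $R'_i$'s from $Q'_0$, which leaves their apexes in place. Then we match $Q_i$ with $R'_i$ for $i\leq k$, and $R_j$ with $Q'_j$ for $j\leq k'$. This defines stage $n+1$.

\bul The meshes tend to $0$, so the matchings define a homeomorphism $h$. Let $P_n$ be the cell of stage $n$ containing $z$, and let $P'_n$ be its partner. The maps $\lambda_n(z):=\ell(s(P_n),s'(P'_n))$ are locally constant, and $|\lambda_{n+1}-\lambda_n|\leq 2^{2-n}$. Their uniform limit $\lambda$ is suitable.\fin

\head{Homeomorphisms of $X$.}

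By Lemma 3.2, $Y$ is a graded space, with the peaks as distinguished points, $s:=F$, and the dyadic sets ordered by inclusion. The boxes are cells. If $P\subseteq Y$ is any cell, with apex $y$, then $F(z)\subseteq F(y)$ for {\em all} $z\in P$, because $P$ is a union of boxes.

We say that a map $A:\R\to\R$ is {\em admissible} if it is an increasing homeomorphism permuting the dyadic rationals.

\begin{lem}
Let $P,P'\subseteq Y$ be cells with apexes $y,y'$, and let $A$ be admissible with $A[F(y)]=F(y')$. Then there is a homeomorphism $h:P\to P'$ such that $F(h(z))=A[F(z)]$ for each $z\in P$.
\end{lem}

\pf We apply Lemma 4.2 with $\mathcal R_n:=\{(Q,A[Q])\mid Q\mbox{ dyadic}\}$ and $\ell:=0$. Let $z\in P$, and let $y_n$, $y'_n$ be the apexes of $P_n$, $P'_n$. We have $F(z)\subseteq F(y_n)$ and $y_n\to z$. As $X$ is closed, $F(z)=\bigcap_nF(y_n)$. Similarly, $F(h(z))=\bigcap_nF(y'_n)=\bigcap_nA[F(y_n)]=A[F(z)]$.\fin

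The next lemma disposes of the unwanted copies mentioned in the introduction.

\begin{lem}
Let $Z:=Z(T)$ and $Z':=Z(T')$. Let $h:Z\to Z'$ be a homeomorphism, and let $\mu:Z\to(0,\infty)$ be continuous, with $r(h(z))=\mu(z)r(z)$ for each $z\in Z$. Then there is a homeomorphism $H:X\to X$ such that $H(x,z)=(\mu(z)x,h(z))$ whenever $z\in Z$ and $x\in F(z)$.
\end{lem}

\pf $\bullet$ We say that a cell $P$ is {\em adapted} to $Z$ if its apex $y$ is not in $Z$ and $F(y)$ is an interval $[0,w(P)]$. Let $V$ be a nonempty relatively clopen subset of $Z$, and let $P$ be the union of the boxes of order $k$ meeting $V$. The cylinder of such a box is some $C_\nu$, and $U(C_\nu)$ is an interval starting at $0$. By Lemma 3.2, the longest of these intervals is the section at a peak in $P\setminus Z$. So $P$ is an adapted cell. As $k\to\infty$, these cells decrease to $V$. In particular $P\cap Z=V$ for large $k$, and $w(P)$ decreases to $\max_Vr$ by compactness of $X$. The same holds for $Z'$.

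\bul We choose finer and finer finite clopen partitions $\mathcal V_n$ of $Z$, with $\mathcal V_0=\{Z\}$. We require that $V$ and $h[V]$ have diameter less than $2^{-n}$ if $V\in\mathcal V_n$ and $n\geq 1$. Members of different partitions are regarded as distinct.

By the previous point we can choose inductively, for $V\in\mathcal V_n$, adapted cells $P_V$ with $P_V\cap Z=V$, as follows. For $n=0$ we take $Y$. For $n\geq 1$, the $P_V$'s are pairwise disjoint, they have diameter less than $2^{-n}$, and
$$\max\nolimits_Vr\leq w(P_V)<\max\nolimits_Vr+2^{-n}.$$
Moreover, each of them lies in the corresponding cell of stage $n-1$ and misses its apex. In the same way we choose cells $P'_V$, adapted to $Z'$, with $P'_V\cap Z'=h[V]$.

Let $O_V$ be $P_V$ minus the cells of the next stage. It is a cell with the same apex as $P_V$, and the $O_V$'s partition $Y\setminus Z$. Similarly, we get cells $O'_V$ partitioning $Y\setminus Z'$.

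\bul Let $V\in\mathcal V_n$, $w:=w(P_V)$ and $w':=w(P'_V)$. There is an admissible map $A_V$ with $A_V(0)=0$, $A_V(w)=w'$, and $|A_V(x)-xw'/w|\leq 2^{-n}$ on $[0,w]$. Indeed, we can prescribe suitable increasing dyadic values on a fine finite dyadic grid, and extend them to an order automorphism of the dyadic rationals. Lemma 4.3 gives $h_V:O_V\to O'_V$. We define $H$ above $Z$ by the formula of the statement, and we put
$$H(x,y):=(A_V(x),h_V(y))\quad\mbox{if }y\in O_V.$$
Then $H$ is a bijection of $X$. It is continuous at the points above $Y\setminus Z$, and its restriction to the part above $Z$ is continuous.

\bul Let $n\geq 1$, $V\in\mathcal V_n$, $y\in O_V$, $x\in F(y)$ and $z\in V$. Then $|y-z|$ and $|h_V(y)-h(z)|$ are less than $2^{-n}$. As $0\leq x\leq w$ and $r\leq 1$, we also have
$$|A_V(x)-\mu(z)x|\leq 2^{-n}+|w'-\mu(z)w|\leq 2^{-n}(2+\max\mu)+\mathrm{osc}_V\mu.$$
This bound tends to $0$ uniformly as $n\to\infty$. Now let $(x_k,y_k)\to(x,z)$ in $X$, with $z\in Z$ and $y_k\in O_{V_k}$. The stages of the $V_k$'s tend to infinity, since each $O_V$ is closed and misses $Z$. Pick $z_k\in V_k$. Then $z_k\to z$, and the estimates give $H(x_k,y_k)\to(\mu(z)x,h(z))$. So $H$ is a continuous bijection of a compact space, hence a homeomorphism.\fin

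\section{Proof of Theorem 1.2.}

\head{The coding of a metric space.}

Let $d$ be a pseudometric on $\omega$ bounded by $1$, and let $M=M_d$ be the completion of the associated metric space. Replacing a metric $d$ with $d/(1+d)$ does not affect isometry. So, by Theorem 1.5.(a), every orbit equivalence relation is Borel reducible to the relation ``$M_d$ is isometric to $M_{d'}$''.

\bul We equip $M^\omega$ with the complete metric $\rho(\xi,\eta):=\sum_i2^{-i-1}d(\xi_i,\eta_i)\leq 1$. The set $\Xi$ of eventually zero sequences of natural numbers names a dense subset of $M^\omega$. We list as $(\psi_j)_{j\geq 1}$, in a way independent of $d$, the following functions on $M^\omega$: the constants with a rational value in $[0,1]$, and the maps $\xi\mapsto 2^{-k-1}d(\xi_i,\xi_k)$ for $i<k$. They are all $1$-Lipschitz, with values in $[0,1]$.

\bul A {\em state} is a pair $(\kappa,r)$. Its {\em label} $\kappa$ is in the disjoint union $\Xi\cup\omega$, and its {\em length} $r$ is a dyadic rational in $(0,1]$. For $\xi,\eta\in\Xi$ and $j\geq 1$ we put
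$$\begin{array}{lll}
(\eta,q)\prec(\xi,r) & \Leftrightarrow & q<r\exp(-\rho(\xi,\eta)),\\[1mm]
(j,q)\prec(\xi,r) & \Leftrightarrow & q<r\exp(-\psi_j(\xi)),\\[1mm]
(0,q)\prec(j,r) & \Leftrightarrow & q=2^{-i}r\mbox{ for some }1\leq i\leq j,
\end{array}$$
and $\prec$ holds in no other case. Let $\leq$ be the reflexive and transitive closure of $\prec$. By the triangle inequality and the Lipschitz property, $c\leq a$ holds exactly when $c=a$, or $c\prec a$, or $c\prec(j,q)\prec a$ for some $j\geq 1$ and some $q$.

\bul We fix a sequence $(a_n)_{n\in\omega}$, independent of $d$, in which each state occurs infinitely often, and such that the length of $a_n$ is a multiple of $2^{-n}$. We define states $s(u)$, for $u\in 2^{<\omega}$, by $s(\emptyset):=(0^\infty,1)$ and
$$s(ui):=\left\{\begin{array}{ll}a_{|u|} & \mbox{if }i=1\mbox{ and }a_{|u|}\leq s(u),\\ s(u) & \mbox{otherwise.}\end{array}\right.$$
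The states of the extensions of $u$ are exactly the states $c\leq s(u)$. Each of them is $s(u0^k1)$ for infinitely many $k$. So $2^\omega$ is a graded space, with the eventually zero sequences as distinguished points and $s(u0^\infty):=s(u)$. Each $N_u$ is a cell with apex $u0^\infty$.

\bul Let $r_d(u)$ be the length of $s(u)$, and $r_d(\alpha):=\inf_nr_d(\alpha\res n)$ for $\alpha\in 2^\omega$. The latter function is upper semicontinuous. The sequences $\big((u(k-1),r_d(u\res k))\big)_{1\leq k\leq|u|}$ form a subtree $T_d$ of $\mathcal T$, whose branches we identify with the elements of $2^\omega$. We put $t_d:=t(T_d)$ and $Z_d:=Z(T_d)$. Thus $Z_d=2^\omega\times 2^\omega$ and $r(\alpha,e)=r_d(\alpha)$. For fixed states, $c\leq a$ is a Borel condition on $d$. So the map $d\mapsto t_d$ is Borel.

\begin{lem}
If $M_d$ and $M_{d'}$ are isometric, then $X_{t_d}$ and $X_{t_{d'}}$ are homeomorphic.
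\end{lem}

\pf We identify $M_d$ with $M_{d'}$ by an isometry. Labels in $\Xi$ are interpreted through $d$ on the unprimed side, and through $d'$ on the primed side. We put $((\kappa,r),(\kappa',r'))$ in $\mathcal R_n$ if $\kappa=\kappa'\in\omega$, or if $\kappa,\kappa'\in\Xi$ and $\rho(\kappa,\kappa')\leq 2^{-n}$. The value of $\ell$ at this pair is $\log(r'/r)$. The pair of initial states is in $\mathcal R_0$.

\bul Let us check the assumption of Lemma 4.2. By symmetry it is enough to consider $(a,a')\in\mathcal R_n$, with lengths $r,r'$, and $c\leq a$.

If the label of $a$ is in $\omega$, then $c=(\kappa,2^{-i}r)$ for some $\kappa\in\omega$ and $i\geq 0$. We take $c':=(\kappa,2^{-i}r')$.

So let $a=(\xi,r)$ and $a'=(\xi',r')$. For a length $q$, we denote by $q'$ a positive dyadic rational with
$$-2^{2-n}<\log(q'/q)-\log(r'/r)<-2^{1-n}.$$

\noindent - Assume that $c=(\eta,q)$ with $\eta\in\Xi$, possibly $c=a$. Then $q\leq r\exp(-\rho(\xi,\eta))$. We choose a label $\eta'$ with $\rho(\eta,\eta')\leq 2^{-n-1}$. As $\rho(\xi',\eta')\leq\rho(\xi,\eta)+2^{1-n}$, we get $q'<r'\exp(-\rho(\xi',\eta'))$. We take $c':=(\eta',q')$.\smallskip

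\noindent - Assume that $c=(j,q)$ with $j\geq 1$. As $\psi_j(\xi')\leq\psi_j(\xi)+2^{-n}$, we can take $c':=(j,q')$.\smallskip

\noindent - Assume that $c=(0,2^{-i}q)\prec(j,q)\prec a$. We take $c':=(0,2^{-i}q')$.

\bul Lemma 4.2 gives $h_0:2^\omega\to 2^\omega$ and $\lambda$. Let $\alpha\in 2^\omega$, with its cells $P_n$ and $P'_n$. The length of $s(P_n)$ is at least $r_d(\alpha)$, since $P_n$ contains some $N_{\alpha\restriction k}$. By upper semicontinuity, these lengths tend to $r_d(\alpha)$. The same is true on the primed side, so that
$$r_{d'}(h_0(\alpha))=\exp(\lambda(\alpha))\,r_d(\alpha).$$
We apply Lemma 4.4 to $h(\alpha,e):=(h_0(\alpha),e)$ and $\mu(\alpha,e):=\exp(\lambda(\alpha))$. This gives $H$, which maps $\{0\}\times Z_d$ onto $\{0\}\times Z_{d'}$. On the other half of $X_{t_d}$ we use the map
$$p\mapsto(0,t_{d'})-H\big((0,t_d)-p\big).$$
By Lemma 3.1, $h(t_d-z)=t_{d'}-h(z)$ for $z\in Z_d$. So the two maps agree on the intersection $\{0\}\times Z_d$ of the halves. Together they define a homeomorphism onto $X_{t_{d'}}$.\fin

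\head{The recovery of the metric space.}

\begin{lem}
If $X_{t_d}$ and $X_{t_{d'}}$ are homeomorphic, then $M_d$ and $M_{d'}$ are isometric.
\end{lem}

\pf We put $E:=X_{t_d}$ and $Z:=Z_d$. The projection $Y\cup(t_d-Y)$ of $E$ is nowhere dense, so the components of $E$ are horizontal segments or points. By Lemma 3.1 there are two kinds of components. For $z\in Z$ we have
$$K_z:=[-r(z),r(z)]\times\{z\}.$$
The other components are those of the two halves whose height is not in $Z$.

\bul We call a component {\em special} if it has a nondegenerate subarc which is not a limit of components of $E$. The special components are exactly the $K_z$'s with $r(z)>0$. Indeed, a nondegenerate interval in $F(y)$ is a limit of dyadic intervals contained in it. So Lemma 3.2 shows that a component of the second kind lying in $X$ is not special, and the other half is symmetric. On the other hand, a component having points on both sides of the vertical axis is symmetric about this axis. So $[-r(z)/2,r(z)]\times\{z\}$ is not a limit of components if $r(z)>0$.

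\bul Let $K=K_z$ be special, with $z=(\alpha,e)$. The states $s(\alpha\res n)$ decrease. Either they are eventually constant with a label $j\in\omega$, and we say that $K$ has {\em color} $j$. Or all their labels are in $\Xi$, and we say that $K$ has color $\infty$.

The color is a topological invariant. To see this, let $\Lambda$ be the set of points of $K$, other than its endpoints, which are limits of endpoints of special components. If $K$ has color $j\in\omega$, then the values of $r_d$ on any small neighborhood of $\alpha$ are exactly the $2^{-i}r(z)$'s, $0\leq i\leq j$. So $\Lambda$ has $2j$ elements. If $K$ has color $\infty$, then each dyadic rational in $(0,r(z))$ is a value of $r_d$ on each neighborhood of $\alpha$. So $\Lambda$ is infinite.

\bul Let $K$ have color $\infty$, and write $s(\alpha\res n)=(\xi^n,r_n)$. For $m\geq n$ we have $\rho(\xi^n,\xi^m)\leq\log(r_n/r_m)$. As $r_n\to r(z)>0$, the $\xi^n$'s converge to some $\xi(K)\in M^\omega$, and
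\begin{equation}\label{cauchy}
\rho(\xi^n,\xi(K))\leq\log\big(r_n/r(z)\big).
\end{equation}
For $j\geq 1$, let $K(j)$ be the set of points of $K$ which are limits of endpoints of components of color $j$. The lengths of the states with label $j$ below $(\xi^n,r_n)$ are exactly the dyadic rationals in $\big(0,r_n\exp(-\psi_j(\xi^n))\big)$. Letting $n\to\infty$, we get
$$K(j)=[-m_j,m_j]\times\{z\},\qquad\mbox{where }m_j:=r(z)\exp\big(-\psi_j(\xi(K))\big).$$
Thus $K(j)\subseteq K(k)\Leftrightarrow\psi_j(\xi(K))\geq\psi_k(\xi(K))$.

\bul Now let $g:E\to X_{t_{d'}}$ be a homeomorphism, and let $K$ have color $\infty$. Then $K':=g[K]$ has color $\infty$, and $g[K(j)]=K'(j)$ for each $j\geq 1$. The rational constants are among the $\psi_k$'s. So $\psi_j(\xi(K))$ and $\psi_j(\xi(K'))$ compare in the same way with each rational in $[0,1]$, and they are equal. This means that
\begin{equation}\label{dist}
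d\big(\xi(K)_i,\xi(K)_k\big)=d'\big(\xi(K')_i,\xi(K')_k\big)\quad\mbox{for all }i<k.
\end{equation}
It remains to find $K$ such that the sequence $\xi(K)$ is dense in $M_d$ and the sequence $\xi(K')$ is dense in $M_{d'}$. By (\ref{dist}), the map $\xi(K)_i\mapsto\xi(K')_i$ will then extend to an isometry from $M_d$ onto $M_{d'}$.

\bul Let $\mathcal K$ be the space of components of color $\infty$. The map $K_z\mapsto(z,r(z))$ is a homeomorphism from $\mathcal K$ onto a subset of the graph of $r$. This graph is $G_\delta$ since $r$ is upper semicontinuous. The subset is defined by a closed condition (all the labels are in $\Xi$) and an open condition (the last coordinate is positive). So $\mathcal K$ is Polish. It is nonempty, as $\alpha=0^\infty$ shows.

The map $K\mapsto\xi(K)$ is continuous on $\mathcal K$. Indeed, let $K_z,K_{\tilde z}\in\mathcal K$, with $\tilde z=(\tilde\alpha,\tilde e)$ and $\tilde\alpha\res n=\alpha\res n$. Then (\ref{cauchy}) gives
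$$\rho\big(\xi(K_z),\xi(K_{\tilde z})\big)\leq\log\big(r_n/r(z)\big)+\log\big(r_n/r(\tilde z)\big).$$
This is small if $n$ is large and $r(\tilde z)$ is close to $r(z)$.

The preimage of a dense open set $O\subseteq M^\omega$ is dense in $\mathcal K$. Indeed, let $K_z\in\mathcal K$ and let $n$ be large. We choose $\eta\in\Xi$ naming a point of $O$ close to $\xi^n$, and a dyadic rational $q$ slightly smaller than $r_n\exp(-\rho(\xi^n,\eta))$. Some extension $u$ of $\alpha\res n$ has state $(\eta,q)$. The component $K_{(u0^\infty,e)}$ has color $\infty$, it is close to $K_z$, and its image is $\eta$.

\bul The dense sequences form a dense $G_\delta$ subset of $M^\omega$. So $\xi(K)$ is dense in $M_d$ for comeager many $K\in\mathcal K$. The same holds in the space $\mathcal K'$ associated with $d'$, and $K\mapsto g[K]$ is a homeomorphism from $\mathcal K$ onto $\mathcal K'$. The Baire category theorem gives the required $K$.\fin

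\noindent{\bf Proof of Theorem 1.2.} By (\ref{mirror}) and Lemmas 5.1 and 5.2, the Borel map $d\mapsto y(I)-t_d$ reduces isometry of the spaces $M_d$ to homeomorphism of the sets $E_s$. So every orbit equivalence relation is Borel reducible to the latter relation. Conversely, the compact set $E_s$ depends continuously on $s$, and $\R^2$ embeds into $[0,1]^\omega$. By Theorem 1.5.(b), our relation is Borel reducible to an orbit equivalence relation.\fin

\noindent{\bf Proof of Corollary 1.3.} (a) The achievement set depends continuously on the series, for the $\ell_1$-norm. So the relation is Borel reducible to homeomorphism of compact metric spaces. Theorems 1.2 and 1.5.(b) give the converse reduction.\medskip

\noindent (b) Isomorphism of countable graphs is an orbit equivalence relation with $2^{\aleph_0}$ classes, and it is not Borel \cite{FS}. There are also orbit equivalence relations which are not Borel reducible to isomorphism of countable structures \cite{H}. By Theorem 1.2, all these relations are Borel reducible to ours.\fin

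\noindent{\bf Question.} Theorem 1.2 determines how hard it is to tell planar achievement sets apart. It does not say which compact spaces are homeomorphic to one. Is the set of planar compacta homeomorphic to a planar achievement set Borel?

\end{document}
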